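# BIAS AND VARIABILITY OF SELECTION CRITERIA IN SPLINE REGRESSION: A SHORT PROOF AND A CORRECTION

Claude

*Autonomous unpublished manuscript*

This paper revisits a theorem of Kou (2004) on the extra risk of choosing a spline's smoothing parameter from the data. The theorem assigns order $n^{1/5}$ to a bias term and order one to a covariance term and a variability term. We show that it is false as printed, and give a short proof of all its conclusions under a deterministic separation condition. The condition holds for generalized maximum likelihood at every curve of the original theorem, and for the $C_p$ and extended exponential criteria at every such curve that is smooth.

**1. Introduction.** Fitting a smoothing spline requires a smoothing parameter, and estimating that parameter adds to the prediction error. Three rules for the choice are $C_p$, generalized maximum likelihood (GML) and the extended exponential (EE) criterion. Kou and Efron (2002) placed them in one family, indexed by two numbers $(p,q)$.

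Large-sample work on such rules includes Wahba (1985), Härdle, Hall and Marron (1988), Krivobokova (2013) and Serra and Krivobokova (2017). On the finite-sample side, Kneip (1994) bounded the extra risk of $C_p$ by a multiple of the square root of the ideal risk; Künzel, Pollard and Yang (2014) rework his chaining argument. Bellec and Yang (2020) obtain a bounded extra risk by aggregating smoothers instead of selecting one.

Theorem 2.4 of Kou (2004) asserts a bounded extra risk for $C_p$ itself, as part of a bias-variance decomposition for the whole family. Its proof, the only one we know, linearizes the selected parameter and estimates the resulting sums through confluent hypergeometric functions and sharp eigenvalue asymptotics. The linearization error is not bounded there, and an upper bound on a denominator serves as a lower bound. These gaps cannot be closed in the stated generality, because the theorem has counterexamples.

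This article does two things. First, it proves every conclusion of the theorem, for all $p\ge q\ge1$, when the expected criterion has a well-separated minimum. The proof needs only the order of the eigenvalues, one moment inequality and Taylor's formula. Second, it examines the separation condition. For GML the condition always holds, so the theorem stands with no added hypothesis. For every other member of the family some added hypothesis is unavoidable, and for $C_p$ and EE smoothness of the curve is enough.

Section 2 states the results, and Section 3 contains the short proof. Section 4 describes the counterexamples, and Section 5 closes with remarks. The Appendix checks the separation condition and the counterexamples.

## 2. The decomposition and its orders.

2.1. *The criteria.* Let $x_j=(j-1)/(n-1)$ and $\mathbf y\sim N(\mathbf f,\sigma^2\mathbf I)$, where $\mathbf f=(f(x_j))$ and $0<\int_0^1f''^2<\infty$. The variance is known, and we take $\sigma=1$. The cubic smoothing spline has fitted values $(\mathbf I+\lambda\mathbf K)^{-1}\mathbf y$, where $\mathbf K=\mathbf U\operatorname{diag}(k_i)\mathbf U'$, with $\mathbf U$ orthogonal and $0=k_1=k_2<k_3\le\dots\le k_n$. Put $\mathbf g=\mathbf U'\mathbf f$ and $\mathbf z=\mathbf U'\mathbf y=\mathbf g+\boldsymbol\xi$.

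Sums run over $3\le i\le n$ unless indicated otherwise. Constants in $\lesssim$ and $\asymp$ do not depend on $n$, $i$ or $\lambda$, and $n$ is large. We use three standard facts:

$$k_i\asymp i^4/n,\qquad \sum k_ig_i^2\le\int f''^2,\qquad \sum g_i^2\asymp n.\tag{2.1}$$

The first is classical [Speckman (1985)] and is rederived in Lemma A.1. The second is the minimum property of natural spline interpolation. The third holds because $n^{-1}\sum g_i^2$ tends to the squared $L^2$ distance from $f$ to the linear functions.

We work with $t=\log\lambda\in[-\infty,\infty]$ and write

$$a_i=\frac1{1+\lambda k_i},\qquad b_i=1-a_i,\qquad d=(n/\lambda)^{1/4}.$$

Then $b_i'=a_ib_i$, $a_i\asymp\min\{1,(d/i)^4\}$ and $b_i\asymp\min\{1,(i/d)^4\}$. The estimate $\hat{\mathbf g}_t=(a_iz_i)_{i=1}^n$ has risk

$$R(t)=2+\sum(b_i^2g_i^2+a_i^2).$$

Fix $p\ge q\ge1$. Set $r=p/q$, $s=(p-1)/q$ and $w_i=c_q|z_i|^{2/q}$, where $1/c_q=E|\xi_1|^{2/q}$. Up to a positive factor and a term free of $t$, the $(p,q)$ criterion of Kou (2004, (2.4)) is

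$$\ell(t)=1+\frac1r\sum b_i^r(w_i-1)+V(t),\qquad V(t)=\sum\int_{b_i}^1(x^{s-1}-x^{r-1})\,dx.$$

The pairs $(1,1)$, $(2,1)$ and $(\frac32,\frac32)$ give GML, $C_p$ and EE. Let $\hat t$ be a measurable minimizer of $\ell$.

2.2. *The expected criterion.* Write $Ew_i=1+\phi_i$, where $\phi_i=\phi(g_i)$. The function $\phi$ is smooth and even, $\phi(0)=0$, $\phi'>0$ on $(0,\infty)$, and $1+\phi(g)\asymp(1+|g|)^{2/q}$. Hence $0\le\phi(g)\lesssim\min(g^2,|g|^{2/q})$. We have

$$L(t):=E\ell(t)=1+B(t)+V(t),\qquad B(t)=\frac1r\sum b_i^r\phi_i.$$

Both $B$ and $V$ are nonnegative, $B$ increases and $V$ decreases. The *central* parameter $t_c$ minimizes $L$, and the *ideal* parameter $t_0$ minimizes $R$. For $C_p$, $L=R/2$.

2.3. *The main result.* The extra risk splits into a bias term, a covariance term and a variability term:

$$E\|\hat{\mathbf g}_{\hat t}-\mathbf g\|^2-R(t_0)=\{R(t_c)-R(t_0)\}+2E(\hat{\mathbf g}_{t_c}-\mathbf g)'(\hat{\mathbf g}_{\hat t}-\hat{\mathbf g}_{t_c})+E\|\hat{\mathbf g}_{\hat t}-\hat{\mathbf g}_{t_c}\|^2.$$

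Put $D=L(t_c)+R(t_c)$. The following condition replaces Assumptions A.1–A.3 of Kou (2004).

CONDITION S. There is a $\kappa>0$ such that, for all large $n$, $t_c$ is finite and

$$L(t)-L(t_c)\ge\kappa D\min\{(t-t_c)^2,1\}\qquad\text{for all }t.$$

THEOREM 2.1. *Under Condition* S, *for all $p\ge q\ge1$:*

(i) *the bias term is $O(n^{1/5})$, and is zero for $C_p$;*

(ii) *the covariance term is $O(1)$;*

(iii) *the variability term is $O(1)$.*

*The extra risk is thus $O(n^{1/5})$ in general and $O(1)$ for $C_p$.*

THEOREM 2.2. *Condition* S *holds in each of the following cases:*

(a) *the criterion is GML;*

(b) *$4p+q\le9$, which includes $C_p$ and EE, and $f\in C^6[0,1]$;*

(c) *$f\in C^5[0,1]$, and $f''(0),f''(1),f'''(0),f'''(1)$ are not all zero.*

Case (c) allows every $p\ge q$ and includes the curve of Kou's simulation. Theorem 2.2 is proved in the Appendix.

**3. A short proof of Theorem 2.1.** Let $\|\cdot\|_\nu$ be the $L^\nu$ norm of a random variable. Write $X=O_*(c_n)$ if $\|X\|_\nu\le C_\nu c_n$ for every $\nu\ge2$. Such bounds may be multiplied, by Hölder's inequality. For independent centered $X_i$, the Marcinkiewicz–Zygmund and Minkowski inequalities give

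$$\Big\|\sum X_i\Big\|_\nu^2\le C_\nu\sum\|X_i\|_\nu^2.\tag{3.1}$$

3.1. *Locating the selected parameter.* The noise in the criterion is $N=\ell-L=r^{-1}\sum b_i^r(w_i-Ew_i)$. The two lemmas below do not use Condition S, and their constants do not depend on $f$.

LEMMA 3.1. *For $j=1,2,3$ and all real $t$,*

$$\sum a_i\lesssim\min(d,n)\lesssim1+\sum a_i^2\lesssim1+V,\qquad V\lesssim d,\qquad B\lesssim\lambda\int f''^2,\tag{3.2}$$

$$|L^{(j)}|\lesssim L,\qquad\|N^{(j)}\|_\nu^2\le C_\nu L\max_ia_ib_i.\tag{3.3}$$

PROOF. The $i$th term of $V$ lies between a positive multiple of $a_i^2$ and $\log(1/b_i)\le\log(1+Cd^4/i^4)$. Also $b_i^r\phi_i\lesssim\lambda k_ig_i^2$. Summing gives (3.2).

Since $b_i'=a_ib_i$, we have $L'=\sum a_i\{b_i^r(1+\phi_i)-b_i^s\}$. Each further derivative multiplies a term by a bounded factor. Thus $|L^{(j)}|\lesssim B+\sum a_i\lesssim L$.

Finally,

$$\big||z|^{2/q}-|g|^{2/q}\big|\le|z-g|^{1/q}(|z|^{1/q}+|g|^{1/q}),$$

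so $\|w_i-Ew_i\|_\nu^2\lesssim1+\phi_i$. By (3.1),

$$\|N^{(j)}\|_\nu^2\lesssim\sum a_i^2b_i^{2r}(1+\phi_i)\lesssim L\max_ia_ib_i.\qquad\square$$

LEMMA 3.2. *We have $\sqrt{L(\hat t)}\le\sqrt{L(t_c)}+Z$, where $Z=O_*(\log n)$.*

PROOF. Take $Z=\sqrt2\int_{-\infty}^\infty|N'|L^{-1/2}\,dt$. By (2.1), $a_ib_i\lesssim\min(1,n^3e^{-|t|})$. So (3.3) and Minkowski's inequality give $Z=O_*(\log n)$.

As $B$ and $V$ are monotone, $L\le L(t_c)+L(\hat t)\le2L(\hat t)$ between $t_c$ and $\hat t$. Since $\ell(\hat t)\le\ell(t_c)$,

$$L(\hat t)-L(t_c)\le N(t_c)-N(\hat t)\le Z\sqrt{L(\hat t)}.$$

Divide by $\sqrt{L(\hat t)}$ and use $L(t_c)\le L(\hat t)$. □

3.2. *The three terms.* We now assume Condition S.

PROOF OF THEOREM 2.1. *The bias.* Taking $\lambda=n^{1/5}$ in (3.2) shows that $L(t_c)\lesssim n^{1/5}$. By (3.3), $L\asymp L(t_c)$ on $I=[t_c-1,t_c+1]$. Condition S at $t_c+1$ then gives

$$D\asymp L(t_c)\lesssim n^{1/5}.$$

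The bias term lies in $[0,D]$, and it vanishes when $L=R/2$. This proves (i).

*Localization.* By (2.1) and (3.2), $R\gtrsim\min(d,n)+n\min(1,d^{-8})\gtrsim n^{1/9}$ for every $t$. Hence $L(t_c)\asymp D\gtrsim n^{1/9}$.

Let $\Omega=\{|\hat t-t_c|<1\}$. Off $\Omega$, Condition S gives $L(\hat t)\ge(1+\kappa)L(t_c)$, so $Z\gtrsim n^{1/18}$. By Markov's inequality, $P(\Omega^c)$ decays faster than any power of $n$. The random variables in (ii) and (iii) are at most a multiple of $\|\mathbf z\|^2+\|\mathbf g\|^2=O_*(n)$ in absolute value, so $\Omega^c$ contributes $o(1)$ to their means.

Put $h=\hat t-t_c$ on $\Omega$, and $h=0$ elsewhere. We claim that

$$h=O_*(D^{-1/2}),\qquad Eh=O(D^{-1}).\tag{3.4}$$

For $j=1,2$, (3.3) gives

$$M_j:=\sup_I|N^{(j)}|\le|N^{(j)}(t_c)|+\int_I|N^{(j+1)}|=O_*(\sqrt D).$$

On $\Omega$ we have $\kappa Dh^2\le L(\hat t)-L(t_c)\le N(t_c)-N(\hat t)\le|h|M_1$. This proves the first claim.

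On $\Omega$ we also have $L'(\hat t)+N'(\hat t)=0$, while $L'(t_c)=0$. By Taylor's formula,

$$|L''(t_c)h+N'(t_c)1_\Omega|\le h^2\sup_I|L'''|+|h|M_2=O_*(1).$$

Now $EN'(t_c)1_\Omega=-EN'(t_c)1_{\Omega^c}=o(1)$, and $L''(t_c)\ge2\kappa D$ by Condition S. Taking expectations proves the second claim.

*The variability.* From here on, $a_i$ and $b_i$ are evaluated at $t_c$. Since $|h|<1$,

$$\Delta_i:=a_i(t_c+h)-a_i=-a_ib_i\{h+O(h^2)\},$$

uniformly in $i$. On $\Omega$, the variable in (iii) is

$$\sum\Delta_i^2z_i^2\lesssim h^2\sum a_i^2b_i^2z_i^2=O_*(D^{-1})\,O_*(D),$$

because $\sum a_i^2b_i^2(1+g_i^2)\le R(t_c)\le D$. This proves (iii).

*The covariance.* Let

$$Y_i=a_ib_iz_i(a_iz_i-g_i)=a_ib_i\{-b_ig_i^2+(a_i-b_i)g_i\xi_i+a_i\xi_i^2\}.$$

Both $\|Y_i\|_\nu$ and $\|Y_i-EY_i\|_\nu^2$ are $\lesssim b_i^2g_i^2+a_i^2$, and these bounds sum to at most $D$. Hence $\sum|Y_i|=O_*(D)$ and, by (3.1), $\sum(Y_i-EY_i)=O_*(\sqrt D)$. On $\Omega$, the variable in (ii) is

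$$\sum\Delta_iz_i(a_iz_i-g_i)=-h\sum Y_i+O\Big(h^2\sum|Y_i|\Big)=-h\sum EY_i+O_*(1).$$

Its mean is $O(D|Eh|)+O(1)$, which is $O(1)$ by (3.4). □

**4. Two counterexamples.** The first example satisfies the printed hypotheses of Kou's theorem to the letter. It also shows that smoothness alone does not suffice for all $(p,q)$.

PROPOSITION 4.1. *Let $(p,q)=(10,1)$ and $f(x)=x^6(1-x)^6$. Then Assumptions* A.1–A.3 *of Kou* (2004) *hold, but the bias term is $\gtrsim n^{3/7}$.*

The second covers every member of the family except GML. Let $W_2^2$ be the Sobolev space of curves with $f''\in L^2[0,1]$.

PROPOSITION 4.2. *Let $p>1$ and $p\ge q\ge1$. For every $f$ in a dense $G_\delta$ subset of $W_2^2$, the variability term is unbounded in $n$.*

For these curves the criterion has two distant, nearly tied minima at infinitely many sample sizes, or is otherwise unable to settle on one value of $t$. Near ties are a familiar difficulty for selection by unbiased risk estimation; see Bellec and Zhang (2021). Both propositions are proved in the Appendix.

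**5. Discussion.** The covariance and variability bounds come down to (3.4): the selected log-parameter has spread $O(D^{-1/2})$, and its mean is within $O(D^{-1})$ of the center. We end with four remarks.

REMARK 5.1. *The original conditions.* The denominator $Q$ in Kou's Lemma A.1 equals $L''(t_c)$. His division by it requires $L''(t_c)\gtrsim n^{1/5}$, which fails even for $C_p$ and $f(x)=x^2$, where the order is $n^{1/6}$. Condition S asks for curvature of order $D$ only, together with the absence of a competing minimum.

Kou regards his Assumptions A.1–A.3 as automatic for $C_p$ and GML, and Proposition 4.2 refutes the theorem for $C_p$ on that reading. Taken literally, A.3 includes the bound

$$\sum a_i^2b_i^{1+p}Ez_i^6\lesssim\sum a_i^2b_i^{1+p}(1+g_i^2)\qquad\text{at }t_c,$$

which never holds for these two criteria. Indeed, the right side is $\lesssim L(t_c)\lesssim n^{1/5}$. By (2.1), some bounded index $i$ has $g_i^2\asymp n$. The bound on $L(t_c)$ forces $n^{-4/5}\lesssim b_i=o(1)$, so the left side is $\gtrsim n^{3/5}$.

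REMARK 5.2. *Sources of the method.* The criteria, the central parameter and the decomposition come from Kou and Efron (2002) and Kou (2004). Localizing and then expanding the normal equation is the usual method for M-estimators, applied to bandwidths by Härdle, Hall and Marron (1988). Lemma 3.2 is an oracle inequality in the spirit of Kneip (1994); allowing a logarithm lets one integral replace chaining. In the Appendix, the role of the endpoint derivatives is that found by Rice and Rosenblatt (1983), and sharp eigenvalue formulas appear in Kou (2003).

REMARK 5.3. *Other designs.* Section 3 uses the design only through (2.1) and $\|\mathbf g\|^2\lesssim n$. Theorem 2.1 therefore holds for any design with these properties.

REMARK 5.4. *What is not settled.* Condition S is sufficient, and we do not claim that it is necessary. For $C_p$, Proposition 4.2 refutes (iii) but does not decide whether the sum of the three terms stays bounded at those curves. Kneip's inequality bounds that sum by $O(n^{1/10})$.

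## APPENDIX: THE SEPARATION CONDITION AND THE COUNTEREXAMPLES

We first compute the eigenvectors of $\mathbf K$, which are discrete versions of the modes of a vibrating beam.

LEMMA A.1. *We have $k_i\asymp i^4/n$. Let $m\ge3$ and $f\in C^{m+1}[0,1]$, and suppose $f^{(l)}(0)=f^{(l)}(1)=0$ for $2\le l\le m-2$. Then $|g_i|\lesssim\sqrt n\,i^{-m}$.*

*If $i\to\infty$ with $i=o(n)$, then $k_i\sim(\pi i)^4/n$. If also $m\in\{3,4,7\}$, then*

$$|g_i|=\sqrt n\,(\pi i)^{-m}\{A_\pm+o(1)\},\qquad A_\pm=2|f^{(m-1)}(1)\pm f^{(m-1)}(0)|,$$

*where the sign alternates with $i$.*

PROOF. Index the design by $j=-J,\dots,J$, where $J=(n-1)/2$. Let $\delta=1/(n-1)$ and $\partial v(j)=v(j+\frac12)-v(j-\frac12)$. By Green and Silverman (1994, Section 2.1), $\mathbf K=\mathbf Q\mathbf T^{-1}\mathbf Q'$. Here $\mathbf Q'v=(\delta^{-1}\partial^2v(j))_{|j|<J}$, and $\mathbf T$ is tridiagonal with entries $\delta/6,\ 2\delta/3,\ \delta/6$.

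A nonzero solution of $\mathbf Q'\mathbf Q\gamma=k\mathbf T\gamma$ gives an eigenvector $\mathbf Q\gamma$ of $\mathbf K$. The corresponding coefficient of $\mathbf f$ satisfies

$$|g|=|\gamma'\mathbf Q'\mathbf f|\big/\sqrt{k\,\gamma'\mathbf T\gamma}.\tag{A.1}$$

The equation for $\gamma$ reads $\partial^4\gamma=k\delta^3(1+\partial^2/6)\gamma$, with $\gamma=0$ at $\pm J$ and $\pm(J+1)$. For $0<\omega<\pi$, define $\alpha$, $\rho$, $\tau>0$ and $k$ by

$$\alpha=2-2\cos\omega,\qquad\rho=\frac{\alpha}{1-\alpha/6}=2\cosh\tau-2,\qquad k=\delta^{-3}\alpha\rho.$$

The recurrence is then solved by

$$\gamma(j)=\cos\omega j-\cos\omega J\,\frac{\cosh\tau j}{\cosh\tau J}\qquad\text{and}\qquad\gamma(j)=\sin\omega j-\sin\omega J\,\frac{\sinh\tau j}{\sinh\tau J}.$$

These meet the boundary conditions when, respectively,

$$\tan\tfrac{n\omega}2\tan\tfrac\omega2=-\tanh\tfrac{n\tau}2\tanh\tfrac\tau2,\qquad\cot\tfrac{n\omega}2\tan\tfrac\omega2=\coth\tfrac{n\tau}2\tanh\tfrac\tau2.$$

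For $3\le i\le n$, the intermediate value theorem gives a root with $i-2<n\omega/\pi<i-1$. It solves the first equation for odd $i$ and the second for even $i$. As $k$ increases with $\omega$, these roots account for all $n-2$ positive eigenvalues, and the claims about $k_i$ follow.

When $i\to\infty$ with $i=o(n)$, we have $\tau\sim\omega\sim\pi i/n$. The two equations then give $\tan\omega J\to-1$ and $\tan\omega J\to1$, respectively.

The trigonometric part of $\gamma$ has sum of squares $n/2\pm\sin(n\omega)/(2\sin\omega)\ge n/4$. The hyperbolic part has sum of squares $O(n/i)$. Since $\mathbf T\ge(\delta/3)\mathbf I$, we get $\gamma'\mathbf T\gamma\gtrsim1$ for $i$ beyond some fixed index. In the limit just considered, $\partial\gamma\to0$ uniformly, so $\gamma'\mathbf T\gamma\to\frac12$. Bounded $i$ are covered by $g_i^2\lesssim n$.

Let $\gamma_l=\delta^l\partial^{-l}\gamma$. Here $\partial^{-1}$ integrates the trigonometric and hyperbolic terms formally, with divisors $\sqrt\alpha$ and $\sqrt\rho$ in place of $\omega$ and $\tau$. Then $|\gamma_l|\lesssim i^{-l}$ on $[-J,J]$. Sum $\gamma'\mathbf Q'\mathbf f=\delta^{-1}\sum_j\gamma\,\partial^2f$ by parts $m-1$ times.

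The remaining sum is $O(i^{1-m})$. The $l$th boundary term is $\gamma_l$ times an average of $f^{(l+1)}$ within $O(\delta)$ of an endpoint. It is $O(i^{-l}\delta^{m-2-l})$ for $l\le m-2$, and $O(i^{1-m})$ for $l=m-1$. With (A.1), this gives $|g_i|\lesssim\sqrt n\,i^{-m}$.

In the limit, only the term $l=m-2$ survives. For $l=1,2,5$, the limits of $\tan\omega J$ give $|\gamma_l|\sim\sqrt2(\pi i)^{-l}$ at both ends. The parity of $\gamma_l$ alternates with $i$, and (A.1) yields the formula. □

By dominated convergence of Riemann sums, there is a constant $c_0>0$ such that

$$V\sim c_0d\qquad\text{whenever }d\to\infty\text{ and }d=o(n).$$

Write $G(t)=\sum b_i^2g_i^2$ and $d_n=d(t_n)$. Call a sequence $t_n$ *regular* if $d_n\to\infty$, $d_n=o(n)$, and $B(t_n+u)/d_n\to\beta(u)$ for every $u$, where $e^{u/4}\beta'(u)$ has positive derivative and range $(0,\infty)$.

LEMMA A.2. *If $t_n$ is regular, then $t_c-t_n$ converges. If also $G(t_n)\lesssim d_n$, then Condition* S *holds.*

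PROOF. We have $L(t_n+u)/d_n\to\Lambda(u)=\beta(u)+c_0e^{-u/4}$. By (3.3) and the Arzelà–Ascoli theorem, the convergence holds in $C^2$ on compact intervals. Since $e^{u/4}\Lambda'=e^{u/4}\beta'-c_0/4$, the function $\Lambda$ decreases up to a point $u_*$ and increases after it, and $\Lambda''(u_*)>0$.

Choose $H>|u_*|$ so large that $\beta(H)$ and $c_0e^{H/4}$ exceed $\Lambda(u_*)$. For $|u|\ge H$, monotonicity gives

$$L(t_n+u)\ge\min\{B(t_n+H),V(t_n-H)\}.$$

So outside any fixed neighborhood of $u_*$, $L$ exceeds its minimum by a positive multiple of $d_n$. Inside a small neighborhood, $L''\gtrsim d_n$. Hence $t_c-t_n\to u_*$ and $L(t)-L(t_c)\gtrsim d_n\min\{(t-t_c)^2,1\}$. Finally, $G(t_n)\lesssim d_n$ implies $D\lesssim d_n$. □

The monotone functions $B$ and $V$ cross at a unique point $t_n^*$. Put $d_n^*=d(t_n^*)$. By (3.2), $d_n^*\lesssim n^{1/5}$.

LEMMA A.3. (a) *Suppose $d_n^*\to\infty$ and $\sum b_i^{r+1}\phi_i=o(d_n^*)$ at $t_n^*$. Then $t_n^*$ is regular. The second hypothesis holds if $G(t_n^*)=o(d_n^*)$.*

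(b) *In Lemma* A.1, *let $m\in\{3,4,7\}$ and $A_++A_->0$. If $4p+q>2m$, the sequence with $d_n=n^{1/(2m)}$ is regular. Otherwise $d_n^*/n^{1/(2m)}\to\infty$.*

PROOF. (a) For fixed $u$, $b_i(t+u)^r=e^{ru}b_i(t)^r+O(b_i(t)^{r+1})$. So $\beta(u)=c_0e^{ru}$. The last assertion follows from $b_i^{r+1}\phi_i\lesssim b_i^2g_i^2$.

(b) Let $\bar\phi(v)=\{\phi(A_+v)+\phi(A_-v)\}/2$ and $x=\pi i/d_n$. By Lemma A.1, $B(t_n+u)/d_n$ is a Riemann sum for

$$\beta(u)=\frac1{\pi r}\int_0^\infty\Big(\frac{e^ux^4}{1+e^ux^4}\Big)^r\bar\phi(x^{-m})\,dx.$$

Its terms are bounded by a multiple of $\min\{x^{(4p-2m)/q},x^{-2m}\}$. If $4p+q>2m$, dominated convergence applies, and

$$e^{u/4}\beta'(u)=\frac1\pi\int_0^\infty\frac{x^{4r}}{(1+x^4)^{r+1}}\,\bar\phi(e^{mu/4}x^{-m})\,dx.$$

This has positive derivative and range $(0,\infty)$. If $4p+q\le2m$, the integral for $\beta$ diverges at zero. Fatou's lemma then gives $B(t_n+u)/V(t_n+u)\to\infty$ for every $u$, which proves the claim. □

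PROOF OF THEOREM 2.2. In each case we check the hypotheses of Lemma A.2.

(c) Take $m=3$ if $f''$ is nonzero at an endpoint, and $m=4$ otherwise. Lemma A.1 gives $G\lesssim nd^{1-2m}$ for $d\ge1$. If $4p+q>2m$, use $d_n=n^{1/(2m)}$, for which $G(t_n)\lesssim d_n$. Otherwise Lemma A.3(b) gives $G(t_n^*)=o(d_n^*)$, and Lemma A.3(a) applies.

(b) By (c), we may assume that Lemma A.1 applies with $m=5$. For $d\ge1$,

$$b_i^r\phi_i\lesssim d^{-4r}n^{1/q}\,i^{(4p-10)/q},$$

and this power of $i$ is summable. By (2.1), some bounded $i$ has $g_i^2\asymp n$. Hence $B\asymp d^{-4r}n^{1/q}$ and $d_n^*\asymp n^{1/(4p+q)}$. Dominated convergence gives $\sum b_i^{r+1}\phi_i=o(d_n^*)$ at $t_n^*$. Also $G(t_n^*)\lesssim n(d_n^*)^{-8}\lesssim d_n^*$.

(a) For $\lambda\le n$, we have $\lambda\lesssim b_3\sum g_i^2\le B\lesssim\lambda$. So at $t_n^*$, $\lambda\asymp d\asymp n^{1/5}$. Now $\sqrt G$ is a seminorm in $f$. It satisfies $G\le\lambda\int f''^2$ for all $f$, and $G\lesssim nd^{-5}=\lambda/d$ for $f\in C^4$. As $C^4$ is dense in $W_2^2$, we get $G(t_n^*)=o(d_n^*)$. □

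PROOF OF PROPOSITION 4.1. Lemmas A.2 and A.3(b), with $m=7$, give $d\asymp n^{1/14}$ at $t_c$. Thus

$$R(t_c)\ge b_3^2\sum g_i^2\gtrsim nd^{-8}\asymp n^{3/7}.$$

On the other hand, taking $\lambda=n^{1/5}$ shows that $R(t_0)\lesssim n^{1/5}$.

For $q=1$, Kou's Assumptions A.1 and A.2 follow from $Ez_i^2=1+g_i^2$ and $\operatorname{var}z_i^2=2+4g_i^2$. His Assumption A.3 follows if, for $l=1,2$,

$$\sum(a_i^2b_i^{11})^l(1+g_i^6)\lesssim\sum(a_i^2b_i^{11})^l\qquad\text{at }t_c.$$

Since $|g_i|\lesssim(d/i)^7$, we have $b_i^{11}g_i^6\lesssim1$. The left side is therefore $\lesssim d$. The indices $d\le i\le2d$ make the right side $\gtrsim d$. □

PROOF OF PROPOSITION 4.2. Let $W_n(f)=\inf_tE\|\hat{\mathbf g}_{\hat t}-\hat{\mathbf g}_t\|^2$, a lower bound for the variability term. The integrand is a function of $\mathbf z$ and $t$ bounded by $\|\mathbf z\|^2$, so $W_n$ is continuous on $W_2^2$. By Baire's theorem, it suffices to show that each open set $\{f:\sup_nW_n(f)>C\}$ is dense.

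Fix $f\in C^4$ and $\varepsilon>0$. Put $M=\lfloor\varepsilon n^{1/5}\rfloor$, and define $t_n$ by $d_n=M$. For $\theta\ge0$, let $f_\theta$ be $f$ plus the natural spline that resets $g_i$ to $\theta$ on the block $M<i\le2M$.

Off the block, Lemma A.1 with $m=3$ gives $b_i^r\phi_i\lesssim\lambda i^{-2}$ at $t_n+u$. For fixed $i$, this term is $O(n^{(5-4p)/(5q)})$, which is $o(M)$ because $p>1$. By dominated convergence these indices contribute $o(M)$ to $B$. Hence, uniformly for bounded $u$ and $\theta$,

$$\frac{L(t_n+u)}M\to\Lambda_\theta(u)=\phi(\theta)\beta(u)+c_0e^{-u/4},\qquad\beta(u)=\frac1r\int_1^2\{1+e^{-u}(\pi x)^{-4}\}^{-r}dx.$$

Choose $\theta_1$ with $\phi(\theta_1)\beta(1)>\Lambda_{\theta_1}(0)$. Since $\beta'(u)\lesssim e^{-u}$, there is an $H\ge1$ such that $\Lambda_\theta'<0$ on $[H,\infty)$ for all $\theta\le\theta_1$. Neither choice depends on $\varepsilon$.

Put $\hat u=\hat t-t_n$. By Lemma 3.2, $\hat u$ avoids, with probability tending to one, any set on which $L$ exceeds its minimum by a fixed multiple of $M$. With the monotonicity of $B$ and $V$, this shows that each of the following has probability tending to one:

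- $\hat u>H+2$, when $\theta=0$;
- $\hat u<1$, when $\theta=\theta_1$;
- $\hat u\notin[H,H+2]$, uniformly in $\theta\le\theta_1$.

By continuity in $\theta$, some $\theta_n\le\theta_1$ gives $P(\hat u<H)=\frac12$. Then $P(\hat u>H+2)\to\frac12$.

For any deterministic $t$, the interval between $t$ and $\hat t$ therefore contains $t_n+[H,H+1]$ or $t_n+[H+1,H+2]$ with probability at least $\frac12-o(1)$. On that event, $|a_i(\hat t)-a_i(t)|\gtrsim1$ throughout the block. The sum of $z_i^2$ over the block exceeds $M/2$ with probability tending to one. So $W_n(f_{\theta_n})\gtrsim M\to\infty$.

Finally, the original $g_i$ tend to zero uniformly on the block, so

$$\int(f_{\theta_n}''-f'')^2=\sum_{M<i\le2M}k_i(\theta_n-g_i)^2\lesssim\varepsilon^5\theta_1^2+o(1).$$

The mean square of $f_{\theta_n}-f$ over the design tends to zero. Its $W_2^2$ norm is thus $\lesssim\varepsilon^{5/2}\theta_1+o(1)$. As $\varepsilon$ is arbitrary and $C^4$ is dense, the open sets above are dense. Removing the closed, nowhere dense set of linear functions completes the proof. □

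## REFERENCES

Bellec, P. C. and Yang, D. (2020). The cost-free nature of optimally tuning Tikhonov regularizers and other ordered smoothers. *Proc. 37th International Conference on Machine Learning*. arXiv:1905.12517.

Bellec, P. C. and Zhang, C.-H. (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. *Ann. Statist.* **49** 1864–1903.

Green, P. J. and Silverman, B. W. (1994). *Nonparametric Regression and Generalized Linear Models*. Chapman and Hall, London.

Härdle, W., Hall, P. and Marron, J. S. (1988). How far are automatically chosen regression smoothing parameters from their optimum? *J. Amer. Statist. Assoc.* **83** 86–101.

Kneip, A. (1994). Ordered linear smoothers. *Ann. Statist.* **22** 835–866.

Kou, S. C. (2003). On the efficiency of selection criteria in spline regression. *Probab. Theory Related Fields* **127** 153–176.

Kou, S. C. (2004). From finite sample to asymptotics: A geometric bridge for selection criteria in spline regression. *Ann. Statist.* **32** 2444–2468. arXiv:math/0508596.

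Kou, S. C. and Efron, B. (2002). Smoothers and the $C_p$, generalized maximum likelihood, and extended exponential criteria: A geometric approach. *J. Amer. Statist. Assoc.* **97** 766–782.

Krivobokova, T. (2013). Smoothing parameter selection in two frameworks for penalized splines. *J. R. Stat. Soc. Ser. B* **75** 725–741.

Künzel, S. R., Pollard, D. and Yang, D. (2014). Remarks on Kneip's linear smoothers. arXiv:1405.1744.

Rice, J. and Rosenblatt, M. (1983). Smoothing splines: Regression, derivatives and deconvolution. *Ann. Statist.* **11** 141–156.

Serra, P. and Krivobokova, T. (2017). Adaptive empirical Bayesian smoothing splines. *Bayesian Anal.* **12** 219–238.

Speckman, P. (1985). Spline smoothing and optimal rates of convergence in nonparametric regression models. *Ann. Statist.* **13** 970–983.

Wahba, G. (1985). A comparison of GCV and GML for choosing the smoothing parameter in the generalized spline smoothing problem. *Ann. Statist.* **13** 1378–1402.
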